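# A short proof of the Geck–Lambropoulou classification of Markov traces in type B

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geck and Lambropoulou proved that the Markov traces with a given parameter on the Iwahori–Hecke algebras of type $B$ are freely parametrized by a sequence $y_1,y_2,\dots$. We give a short proof over an arbitrary commutative ring. It uses only the standard basis of the Hecke algebra and shortest coset representatives.

## 1. The theorem and its earlier proofs

Let $A$ be a commutative ring with $1$, and let $q,Q\in A$ with $q$ invertible. Put $H_0=A$. For $n\ge1$, let $H_n$ be the $A$-algebra with generators $t,g_1,\dots,g_{n-1}$ and relations
$$
\begin{gathered}
tg_1tg_1=g_1tg_1t,\qquad tg_i=g_it\quad(i>1),\\
g_ig_{i+1}g_i=g_{i+1}g_ig_{i+1},\qquad g_ig_j=g_jg_i\quad(|i-j|>1),\\
t^2=(Q-1)t+Q,\qquad g_i^2=(q-1)g_i+q .
\end{gathered}
$$
These algebras form a chain. Put
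$$
H=\bigcup_n H_n,\qquad t'_i=g_i\cdots g_1\,t\,g_1^{-1}\cdots g_i^{-1}\in H_{i+1}\qquad(t'_0=t).
$$

A *trace* is an $A$-linear form $\tau$ with $\tau(hh')=\tau(h'h)$. A *Markov trace with parameter* $z\in A$ is a trace $\tau:H\to A$ such that $\tau(1)=1$ and
$$
\tau(hg_n)=z\,\tau(h)\qquad(n\ge1,\ h\in H_n).
$$

**Theorem** (Geck–Lambropoulou [GL, Theorem 4.3]). *For any $z,y_1,y_2,\ldots\in A$ there is a unique Markov trace $\tau$ on $H$ with parameter $z$ such that*
$$
\tau(t'_0t'_1\cdots t'_{k-1})=y_k\qquad\text{for all }k\ge1 .
$$

In [GL] the parameter $Q$ is also assumed invertible. We do not need this assumption.

### Previous work

The proof in [GL] rests on the Geck–Pfeiffer theorem [GP1], which describes all traces on $H_n$ through elements of minimal length in conjugacy classes. It then needs conjugation formulas for signed blocks in the braid group, a reduction algorithm, and a three-step induction on length [GL, §§2–4].

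The more direct arguments that I know construct, in type $B$, the special traces with $y_k=y^k$.

* Lambropoulou [L1, L2] adapts Jones's construction [J] of the Ocneanu trace. In [GL, Remarks 4.6(a)] the verification of the trace property is called "lengthy and tedious". The authors add that they do not see how to modify this method to prove the full theorem.
* Ogievetsky and Poulain d'Andecy [OP] construct these traces, for all cyclotomic and affine Hecke algebras, by composing relative traces $H_{n+1}\to H_n$ (see also [IO, CP]). They define these maps on a basis built from conjugates of powers of $t$. Such conjugates do not in general commute with $H_n$, so even two-sided linearity needs a computation.
* Tolmachov and Zhylinskyi [TZ] give a short construction over a field of rational functions, by pairing with an explicit central element. They use the orthogonality relations of the Hecke algebra, a duality property of the full twist, and the centrality of symmetric polynomials in Jucys–Murphy elements. They quote the classification from [GL].

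### What is new

The contribution is a proof of the full theorem from the textbook facts (F1) and (F2) below. It has three ingredients.

1. **Uniqueness** follows from one observation about signed permutations (Lemma 2). This replaces both the theory of conjugacy classes and the braid computations.
2. **The case $y_k=y^k$** is proved by defining the relative trace through an explicit formula on a Jucys–Murphy element. The centrality of the *sum* of these elements makes two-sided linearity immediate. It also reduces the trace property for the last generator to two one-line checks. No bilinear form or specialization argument is needed.
3. **The general case** follows by making $y$ an indeterminate and applying the linear map $y^k\mapsto y_k$. This supplies the modification sought in [GL, Remarks 4.6(a)].

The inductive scheme is due to Jones [J]. Relative traces, and identity (5) as a property they should have, come from [IO, OP]. The elementary move in Lemma 2 is the cyclic shift familiar from [GP1]. Lemma 1 is standard, and its decomposition also appears in [Ç]. We use no result of these papers without proof.

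## 2. Preliminaries

Let $W_n$ be the group of permutations $w$ of $\{\pm1,\dots,\pm n\}$ with $w(-i)=-w(i)$, composed from right to left. It is the Coxeter group of type $B_n$, with length function $\ell$ and generators
$$
s_0=(1,-1),\qquad s_i=(i,\,i+1)(-i,\,-i-1)\quad(1\le i<n).
$$
We use two standard facts; see [B, Ch. IV, §1, Ex. 3 and §2, Ex. 23] or [GP2, §§2.1, 4.4].

**(F1)** The algebra $H_n$ has an $A$-basis $(T_w)_{w\in W_n}$. Here $T_w$ is obtained from any reduced word for $w$ by substituting $s_0\mapsto t$ and $s_i\mapsto g_i$.

Consequently $T_wg_i$ equals either $T_{ws_i}$ or $qT_{ws_i}+(q-1)T_w$. The analogous rules hold for left multiplication, and for $t$ with $Q$ in place of $q$. So a product of $m$ generators is a linear combination of elements $T_w$ with $\ell(w)\le m$.

**(F2)** Every coset $W_nw$ in $W_{n+1}$ has a unique shortest element $r$, and $\ell(ur)=\ell(u)+\ell(r)$ for all $u\in W_n$.

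The coset $W_nw$ is determined by $w^{-1}(n+1)$. Right multiplication by a generator moves this value at most one step along the list $n+1,\dots,1,-1,\dots,-(n+1)$. Hence the shortest elements are the $2n+2$ prefixes, including the empty one, of the word
$$
r_n=s_n\cdots s_1s_0s_1\cdots s_n ,
$$
and this word is reduced. The element $r_n$ changes the sign of $n+1$ and fixes $1,\dots,n$.

Define the Jucys–Murphy elements and their sums by
$$
L_n=q^{-n}T_{r_n}\in H_{n+1},\qquad J_n=L_0+\dots+L_{n-1}\in H_n\qquad(L_0=t,\ J_0=0).
$$
Put $\kappa=1-q^{-1}$, so that $g_n^{-1}=q^{-1}g_n-\kappa$. Since $L_n=q^{-1}g_nL_{n-1}g_n$, we have for $n\ge1$
$$
g_nL_{n-1}g_n^{-1}=L_n-\kappa\,g_nL_{n-1},\qquad
g_n^{-1}L_{n-1}g_n=L_n-\kappa\,L_{n-1}g_n, \tag{1}
$$
$$
g_nL_ng_n^{-1}=q^{-1}g_n^2L_{n-1}=L_{n-1}+\kappa\,g_nL_{n-1}. \tag{2}
$$
By the defining relations, $g_n$ commutes with $H_{n-1}$.

**Lemma 1.** *Let $n\ge1$.*

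(a) *We have $H_{n+1}=H_n\oplus H_ng_nH_n\oplus H_nL_n$. The sum of the first two summands is spanned by the $T_w$ with $w(n+1)\ne-(n+1)$. The map $a\otimes b\mapsto ag_nb$ is an isomorphism $H_n\otimes_{H_{n-1}}H_n\to H_ng_nH_n$.*

(b) *The element $L_n$ commutes with $H_n$, and $J_n$ is central in $H_n$.*

*Proof.* (a) Let $R_n$ be the set of the $T_r$ with $r$ a prefix of $r_n$. By (F1) and (F2), $H_{n+1}$ is a free left $H_n$-module with basis
$$
R_n=\{1\}\sqcup g_nR_{n-1}\sqcup\{q^nL_n\}.
$$
The map $a\otimes b\mapsto ag_nb$ is well defined because $g_n$ commutes with $H_{n-1}$. It sends the left $H_n$-basis $1\otimes R_{n-1}$ bijectively onto $g_nR_{n-1}$. This gives the isomorphism and the decomposition. The last summand corresponds to the coset $W_nr_n=\{w: w(n+1)=-(n+1)\}$, and the first two correspond to the other cosets.

(b) For $u\in W_n$, the element $ur_n=r_nu$ has length $\ell(u)+\ell(r_n)$. Hence $T_uL_n=L_nT_u$. It follows that $t$ commutes with every $L_i$, and that $g_j$ commutes with $L_i$ for $i>j$. For $i<j-1$ we have $L_i\in H_{j-1}$, so $g_j$ again commutes with $L_i$. Finally, adding (2) to the first identity in (1) shows that $g_j$ commutes with $L_{j-1}+L_j$. ∎

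## 3. Uniqueness

Let $w_0\in W_n$ be the element $i\mapsto-i$.

**Lemma 2.** *Suppose that a trace $\delta$ on $H_n$ vanishes on every $T_w$ with $w(n)\ne-n$. Then it vanishes on every $T_w$ with $w\ne w_0$.*

*Proof.* Put $X_k=\{w\in W_n:w(k)\neq-k\}$. These sets cover $W_n\setminus\{w_0\}$. We show by downward induction on $k$ that $\delta(T_w)=0$ for all $w\in X_k$. The case $k=n$ is the hypothesis.

Let $1\le k<n$ and $w\in X_k\setminus X_{k+1}$, and put $v=ws_k$. Both $v$ and $s_kv$ lie in $X_{k+1}$, because
$$
\begin{aligned}
v(k+1)&=w(k)\ne w(k+1)=-(k+1),\\
s_kv(k+1)&=s_k(w(k))\ne s_k(-k)=-(k+1).
\end{aligned}
$$
Thus $\delta$ vanishes on $T_v$ and $T_{s_kv}$, and hence on their linear combination $g_kT_v$. Since $\delta$ is a trace, it vanishes on $T_vg_k$, which equals $T_w$ or $qT_w+(q-1)T_v$. So $\delta(T_w)=0$. ∎

**Proof of uniqueness.** Let $\delta$ be the difference of two Markov traces with the same $z,y_1,y_2,\dots$. It vanishes on $H_1=A\oplus At$. Let $n\ge2$ and suppose that it vanishes on $H_{n-1}$. Then
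$$
\delta(ag_{n-1}b)=z\,\delta(ba)=0\qquad(a,b\in H_{n-1}).
$$
By Lemmas 1(a) and 2, $\delta(T_w)=0$ for all $w\ne w_0$ in $W_n$.

By (F2), the word $w_0=r_0r_1\cdots r_{n-1}$ is reduced. Substitute $g_i^{-1}=q^{-1}g_i-\kappa$ in $t'_0\cdots t'_{n-1}$. The result is $q^{-n(n-1)/2}T_{w_0}$ plus a linear combination of products of fewer than $\ell(w_0)$ generators. Therefore
$$
0=\delta(t'_0\cdots t'_{n-1})=q^{-n(n-1)/2}\,\delta(T_{w_0}).
$$
So $\delta$ vanishes on $H_n$, and by induction on $H$. ∎

## 4. Existence

### Step 1. The construction

Fix $y,z\in A$. Define $A$-linear maps $E_n:H_{n+1}\to H_n$ by
$$
E_n(a)=a,\qquad E_n(ag_nb)=z\,ab,\qquad E_n(aL_n)=a\,(y+\kappa zJ_n)\qquad(a,b\in H_n). \tag{3}
$$
For $n=0$ the middle rule is omitted, so $E_0(1)=1$ and $E_0(t)=y$.

The map $E_n$ is well defined by Lemma 1(a). It is an $H_n$-bimodule map, because both $L_n$ and $J_n$ commute with $H_n$.

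Since $E_n$ is the identity on $H_n$, the maps $E_0E_1\cdots E_n:H_{n+1}\to A$ fit together to a linear form $\operatorname{tr}:H\to A$. It satisfies $\operatorname{tr}(1)=1$ and
$$
\operatorname{tr}(ahb)=\operatorname{tr}\bigl(aE_n(h)b\bigr)\qquad(a,b\in H_n,\ h\in H_{n+1}). \tag{4}
$$
In particular, $\operatorname{tr}(ag_n)=z\operatorname{tr}(a)$ for $n\ge1$ and $a\in H_n$.

### Step 2. The conjugation identity

We claim that
$$
E_n\bigl(g_n^{\pm1}a\,g_n^{\mp1}\bigr)=E_{n-1}(a)\qquad(n\ge1,\ a\in H_n). \tag{5}
$$
As functions of $a$, both sides are $H_{n-1}$-bimodule maps. By Lemma 1(a), or by $H_1=A\oplus At$ if $n=1$, it suffices to check the following elements.

* For $a=1$, both sides equal $1$.
* For $a=g_{n-1}$ (when $n\ge2$), the braid relation gives $g_n^{\pm1}g_{n-1}g_n^{\mp1}=g_{n-1}^{\mp1}g_ng_{n-1}^{\pm1}$. So both sides equal $z$.
* For $a=L_{n-1}$, by (1) and (3) the left side equals, for either sign,
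$$
(y+\kappa zJ_n)-\kappa zL_{n-1}=y+\kappa zJ_{n-1}=E_{n-1}(L_{n-1}).
$$

This proves (5). Since $t'_n=g_nt'_{n-1}g_n^{-1}$, it follows that $E_n(t'_n)=E_0(t)=y$. By (4),
$$
\operatorname{tr}(t'_0t'_1\cdots t'_{k-1})=y^k. \tag{6}
$$

### Step 3. The trace property

The algebra $H_1$ is commutative. Suppose that $\operatorname{tr}$ is a trace on $H_n$, where $n\geq1$. By (4),
$$
\operatorname{tr}(ah)=\operatorname{tr}(aE_n(h))=\operatorname{tr}(E_n(h)a)=\operatorname{tr}(ha)\qquad(a\in H_n,\ h\in H_{n+1}). \tag{7}
$$
Since $H_n$ and $g=g_n$ generate $H_{n+1}$, it remains to show that $\operatorname{tr}(gh)=\operatorname{tr}(hg)$ for all $h\in H_{n+1}$.

We have $L_n=J_{n+1}-J_n$ and $g=qg^{-1}+q-1$. So by Lemma 1(a), $H_{n+1}$ is spanned by the elements $ac$ and $ag^{-1}b$, where $a,b\in H_n$ and $c\in\{1,J_{n+1}\}$.

For $h=ac$, the element $c$ is central in $H_{n+1}$, so (7) gives
$$
\operatorname{tr}(gac)=\operatorname{tr}(cga)=\operatorname{tr}(acg).
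$$
For $h=ag^{-1}b$, write $E=E_{n-1}$. Then (4) and (5) give
$$
\operatorname{tr}(gag^{-1}b)=\operatorname{tr}\bigl(E(a)\,b\bigr)=\operatorname{tr}\bigl(E(a)E(b)\bigr)=\operatorname{tr}\bigl(a\,E(b)\bigr)=\operatorname{tr}(ag^{-1}bg).
$$
By induction, $\operatorname{tr}$ is a trace on $H$. It is therefore a Markov trace with parameter $z$.

### Step 4. Arbitrary initial values

Steps 1–3 are valid over any commutative ring. Apply them over the polynomial ring $A[y]$, with $y$ the indeterminate. This gives a Markov trace
$$
\operatorname{tr}:A[y]\otimes_AH\to A[y]
$$
with parameter $z\in A$.

Let $\Lambda:A[y]\to A$ be the $A$-linear map with $\Lambda(1)=1$ and $\Lambda(y^k)=y_k$ for $k\ge1$. It need not be multiplicative. Put
$$
\tau(h)=\Lambda(\operatorname{tr}(h))\qquad(h\in H).
$$
Then $\tau(1)=1$. The identities $\operatorname{tr}(hh')=\operatorname{tr}(h'h)$ and $\operatorname{tr}(hg_n)=z\operatorname{tr}(h)$ are linear with coefficients in $A$, so they pass to $\tau$. By (6),
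$$
\tau(t'_0t'_1\cdots t'_{k-1})=\Lambda(y^k)=y_k .
$$
This completes the proof of the theorem. ∎

## 5. Two remarks

**The by-products of the original proof also follow.** Let
$$
t_i^*=g_i^{e_i}\cdots g_1^{e_1}\,t\,g_1^{-e_1}\cdots g_i^{-e_i},
$$
with arbitrary signs $e_j=\pm1$, which may depend on $i$. By (5), $E_i(t_i^*)=y$. Let $h\in H_n$ and $d_i\in\{1,g_i,t_i^*\}$ for $n\le i\le m$, omitting the choice $g_i$ if $i=0$. Suppose that $\alpha$ of these factors are of the form $g_i$ and $\beta$ are of the form $t_i^*$. Then (4) gives
$$
\tau(h\,d_n\cdots d_m)=z^\alpha\,\Lambda\bigl(y^\beta\operatorname{tr}(h)\bigr).
$$
The right side does not depend on the signs, which is the property stated in [GL, (4.4)]. When $y_k=y_1^k$ for all $k$, the formula gives $\tau(ht_n^*)=y_1\tau(h)$, which is [GL, Proposition 4.5].

**The construction computes values.** For example, $E_1(g_1tg_1)=qE_1(L_1)=qy+(q-1)zt$. Hence
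$$
\tau(tg_1tg_1)=qy_2+(q-1)z\bigl((Q-1)y_1+Q\bigr),
$$
in agreement with the table in [GL, Examples 5.6].
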